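\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Small prime gaps in subsets of the integers without distribution hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known criteria for a set $\cC\subset\N$ to contain primes close together require a Bombieri--Vinogradov theorem for the primes of $\cC$. We show that for large classes of sets no such hypothesis is needed: it suffices that $\cC$ contain a positive proportion of the primes. If membership in $\cC$ can be decided by reading the digits once with bounded memory, then $\cC$ has bounded prime gaps. If $\cC$ is defined by boundedly many arbitrary conditions, each involving a modulus up to $x^{1/2-\eps}$ or a block of slightly fewer than half of the digits, then a positive proportion of its prime gaps are below $\eta\log x$, and it contains any prescribed number of primes in an interval of length $O(\log\log x)$. This length is best possible. The proofs never count the primes of $\cC$.
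\end{abstract}

\section{Introduction and framework}

Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} proved that, for each $\eta>0$, a positive proportion of the primes $p$ are followed by a gap of at most $\eta\log p$. After the work of Zhang \cite{Zh}, Maynard \cite{May1} and Tao, we also know that intervals of bounded length can contain any prescribed number of primes. Benatar \cite{Ben} asked which subsets of the integers inherit these properties, and we adopt his terminology.

\begin{definition}
Let $q_1<q_2<\cdots$ be the primes in $\cC\subset\N$, and put $H_\cC(m)=\liminf_n(q_{n+m}-q_n)$. The set $\cC$ frequently contains $\eta$-small prime gaps if
\[
|\{q_n\le N:\ q_{n+1}-q_n\le\eta\log N\}|\gg_\eta N/\log N
\]
for all large $N$. It is $\delta$-dense at scale $x$ if it contains at least $\delta x/\log x$ primes of $(x,2x]$.
\end{definition}

As observed in \cite{Ben}, density alone implies nothing, since a positive proportion of the primes have no close neighbour. The general theorems of Benatar \cite{Ben} and Maynard \cite{May2} therefore assume that the primes of $\cC$ are well distributed in arithmetic progressions. This has to be verified one family at a time. It has been done for Chebotarev sets \cite{Th}, Beatty sequences \cite{BZ,CPS} and polynomial Bohr sets \cite{ST}, among others. For sets defined by digits, even counting the primes is a substantial problem. See Mauduit and Rivat \cite{MR} for the sum of digits, M\"ullner \cite{Mu} for automatic sets, and Green \cite{Gr} for circuits of bounded depth. The recent preprint \cite{Bases} treats intersections of automatic sets in several bases and includes estimates of Bombieri--Vinogradov type.

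Here we show that the distribution hypothesis can be dropped once $\cC$ has a modest amount of structure. Fix a base $b\ge2$. A \emph{one-pass algorithm} at scale $x$ pads the integers of $(x,2x]$ to a common number of digits, reads these once from one end to the other, and accepts or rejects according to its final state. Its transition rule may depend arbitrarily on $x$ and on the position being read. Finite automata are a very special case.

\begin{theorem}[Bounded memory forces bounded gaps]\label{thmA}
Suppose that at every scale $\cC$ is decided by a one-pass algorithm with a bounded number of states. If, for some $\delta>0$, the set $\cC$ is $\delta$-dense at arbitrarily large scales, then $H_\cC(m)<\infty$ for every $m$.
\end{theorem}

\begin{theorem}[Structured sets have small prime gaps]\label{thmB}
Fix $\eps,\delta>0$ and let $\cC$ be $\delta$-dense at all large scales. Suppose that on each interval $(x,2x]$ it is a Boolean combination of boundedly many conditions of the following kinds:
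\begin{itemize}
\item[(a)] an arbitrary condition on $n\bmod q$, where $q\le x^{1/2-\eps}$;
\item[(b)] an arbitrary condition on at most $(1/2-\eps)\log_bx$ consecutive base-$b$ digits of $n$, where $b$ is bounded and may vary from one condition to another.
\end{itemize}
Then $\cC$ frequently contains $\eta$-small prime gaps for every $\eta>0$. Moreover, for every $m$ and all large $x$, some subinterval of $(x,2x]$ of length $O(\log\log x)$ contains $m+1$ primes of $\cC$.
\end{theorem}

Both theorems are sharp. The first fails if the number of states may tend to infinity, however slowly, and in the second $O(\log\log x)$ cannot be replaced by $o(\log\log x)$ (Proposition \ref{sharp}).

The general results of Section 2 also give frequent small gaps in every dense set that is decided by a one-pass algorithm with $x^{o(1)}$ states, by a circuit of bounded depth and polynomial size, or by a polynomial congruence of bounded degree in the digits. They cover polynomial Bohr sets with no Diophantine condition, as anticipated in \cite{Ben}. Bounded gaps in the latter sets are due to Shao and Ter\"av\"ainen \cite{ST}.

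\begin{remark}
We do not improve any bound for the full set of primes, and we say nothing about subsets of relative density zero. The sets above need not satisfy the hypotheses of \cite{Ben} or \cite{May2}: their primes may be biased modulo every small prime.
\end{remark}

\noindent{\bf Notation.} The letter $p$ denotes a prime, and $\theta(n)$ equals $\log n$ for prime $n$ and $0$ otherwise. We write $e(u)=e^{2\pi iu}$, $\cP(z)=\prod_{p\le z}p$ and $V=\prod_{p\le z}(1-1/p)$. An integer is $z$-rough if it is coprime to $\cP(z)$. The $j$-fold divisor function is $\tau_j$, and $\tau=\tau_2$. A superscript $\flat$ restricts a sum to squarefree integers, and $a\sim Y$ means $Y<a\le2Y$. For a periodic function of one or more integer variables, $\E$ without a subscript denotes the mean over a full period. Constants $C$ may change from line to line, and $x$ is always large.

\section{The main results}

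A \emph{weight at scale $x$} is a function $f:\Z\to[0,1]$ that vanishes outside $(x,2x]$. We call it $\delta$-dense if $\sum_pf(p)\ge\delta x/\log x$. We shall expand weights in terms of two kinds of atoms. The expansions may be infinite.

\subsection{Split weights}

\begin{definition}
Let $Q$ be the largest power of $b$ not exceeding $\sqrt x$. A split atom of degree $t$ is a function
\[
\Phi(n)=g_1(n\bmod Q)\,g_2(\lfloor n/Q\rfloor)\,e(\fg(n)),
\]
where $g_1,g_2$ are arbitrary functions bounded by $1$ and $\fg$ is a real polynomial of degree at most $t$.
\end{definition}

\begin{theorem}\label{main1}
Given $b,t,m,\delta$ and $M$, there are $H$ and $x_0$ with the following property. Let $f$ be a $\delta$-dense weight at a scale $x\ge x_0$. Suppose that on $(x,2x]$ we have $f=\sum_jc_j\Phi_j$, where the $\Phi_j$ are split atoms of degree $t$ and $\sum|c_j|\le M$. Then some interval of length $H$ contains $m+1$ primes at which $f>0$.
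\end{theorem}

\subsection{Almost periodic weights}

\begin{definition}
Let $0<\eps<1/2$. A function $g:\Z\to\C$ bounded by $1$ is $\eps$-almost periodic at scale $x$ if there is a set $\mathcal E\subset[1,3x]$ of at most $x^{1-\eps}$ integers such that the following holds. For each positive integer $a\le3\sqrt x$ there is a positive integer $r\le x^{1/2-\eps}$ with
\[
g(n-jar)=g(n)\qquad(n\in[1,3x]\setminus\mathcal E,\ \ 1\le j\le x^\eps).
\]
An $(\eps,t)$-atom, for $t\ge1$, is a function $e(\fg(n))g_1(n)\cdots g_t(n)$ in which each $g_i$ is $\eps$-almost periodic and $\fg$ is a real polynomial of degree at most $t$.
\end{definition}

The factors $g_i$ need not have a common almost period, and $t$ may be arbitrarily large in terms of $\eps$.

\begin{theorem}\label{main2}
Given $\eps,t,m$ and $\delta$, there are $A,K$ and $x_0$ with the following property. Let $f$ be a $\delta$-dense weight at a scale $x\ge x_0$, and let $M\ge\log x$. Suppose that on $(x,2x]$
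\begin{equation}\label{decomp}
f=\sum_jc_j\Phi_j+f_0,\qquad\sum_j|c_j|\le M,\qquad\sum_{x<n\le2x}|f_0(n)|^2\le\frac{x}{(\log x)^A},
\end{equation}
where the $\Phi_j$ are $(\eps,t)$-atoms. Then for $K\log M\le H\le\log x$ there are at least
\[
\frac1K\Big(\frac H{\log x}\Big)^K\frac x{\log x}
\]
primes $p$ with $f(p)>0$ such that $(p,p+H]$ contains $m$ further primes at which $f>0$.
\end{theorem}

The key to Theorem \ref{main2} is that the distribution of the primes, weighted by an atom, is determined modulo $D$ by their distribution modulo the small prime factors of $D$. For any function $f$ put
\[
\psi_f(D,c)=\sum_{\substack{x<n\le2x\\ n\equiv c\bmod D}}\theta(n)f(n).
\]
Given $z$, write each squarefree $D$ as $D=qd$ with $q=(D,\cP(z))$, and set
\[
\Delta_f(D)=\max_{(c,D)=1}\Big|\psi_f(D,c)-\frac1d\psi_f(q,c)\Big|.
\]

\begin{theorem}\label{BV}
Let $\Phi$ be an $(\eps,t)$-atom and let $\beta=\eps/2^{2t+4}$. Uniformly for $2\le z\le x^\beta$,
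\[
\sum_{D\le x^\beta}^\flat\Delta_\Phi(D)\ll_{\eps,t}x(\log x)^Cz^{-1/2^{2t+1}},
\]
where $C$ depends only on $t$.
\end{theorem}

\noindent{\bf An outline of the strategy.} We use the Maynard--Tao sieve, with a weight $\nu$ built from the primes above $z$. We want to show that $f$ and $\nu$ are almost uncorrelated along the primes. After a bilinear decomposition, we apply the Cauchy--Schwarz inequality once along an almost period of each factor of an atom. This removes the atom altogether. What remains is a box norm of $\nu-\E\nu$, which is small for elementary reasons.

Removing a factor by differencing is the idea behind the $q$-analogue of van der Corput's method. For digits it is due to Mauduit and Rivat \cite{MR}, and it was iterated by Spiegelhofer \cite{Sp}. In those arguments one factor is retained and must supply the cancellation. Here the cancellation comes from the sieve weight, which is why nothing need be known about $f$.

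The primes up to $z$ may well be correlated with $f$. Shao and Ter\"av\"ainen \cite{ST} also treat these primes separately. For Theorem \ref{main2} we deal with them by averaging over tuples, as in \cite{GPY}. For Theorem \ref{main1} we need $z$ to be bounded, and so the bilinear argument must lose no powers of $\log x$.

\section{A Bombieri--Vinogradov theorem for almost periodic weights}

Given positive integers $L,J,r_1,\dots,r_s$ and a function $U:\Z\to\C$, define
\[
\square(U)=\E_{1\le l\le L}\ \E_{j^0,j^1\in\{1,\dots,J\}^s}\prod_{\omega\in\{0,1\}^s}U^{(\omega)}\Big(l+\sum_{i=1}^sj_i^{\omega_i}r_i\Big),
\]
where $U^{(\omega)}$ is $U$ or $\overline U$ according as $\sum\omega_i$ is even or odd. The next lemma is a form of the generalized von Neumann inequality.

\begin{lemma}\label{box}
Let $r=\max r_i$, let $I\subset[1,L]$ be an interval, and put $I^+=I+[0,sJr]$. Suppose that $|U|\le B$ on $I^+$. Let $v_1,\dots,v_s$ be functions bounded by $1$, and let $E$ be a set such that $v_i(l-jr_i)=v_i(l)$ for all $l\in I^+\setminus E$ and $1\le j\le J$. Then for every real polynomial $\fg$ of degree less than $s$,
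\[
\Big|\sum_{l\in I}U(l)e(\fg(l))\prod_{i=1}^sv_i(l)\Big|\le L\,\square(U)^{1/2^s}+O_s\big(B(|E|+Jr)\big).
\]
\end{lemma}

\begin{proof}
Replace $l$ by $l+\sum j_ir_i$ in the summand and average over $j\in\{1,\dots,J\}^s$. This costs $O_s(BJr)$. At a further cost $O(B|E|)$ we may delete $j_ir_i$ from the argument of $v_i$, for every $i$.

Now fix $l$. Each monomial of $\fg(l+\sum j_ir_i)$ omits some variable $j_i$. So the summand is $U(l+\sum j_ir_i)$ times a product of $s$ functions bounded by $1$, the $i$-th of which is independent of $j_i$. By $s$ applications of Cauchy--Schwarz, its average over $j$ is at most the box norm of $j\mapsto U(l+\sum j_ir_i)$; see \cite[Appendix B]{GT}. The $2^s$-th power of this norm is the inner average in $\square(U)$. Sum over $1\le l\le L$ and apply H\"older's inequality.
\end{proof}

For the rest of this section let $s=2t$, $J=\lfloor x^{\eps/2}\rfloor$ and $v=2^{s+1}$, so that $\beta=\eps/(8v)$. For suitable reduced classes $c_D$ and unimodular numbers $\lambda_D$, the sum in Theorem \ref{BV} equals $\sum_{x<n\le2x}\theta(n)\Phi(n)\rho(n)$, where
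\[
\rho(n)=\sum_{D\le x^\beta}^\flat\lambda_D\,1_{n\equiv c_D\bmod q}\Big(1_{n\equiv c_D\bmod d}-\frac1d\Big).
\]
Note that $|\rho|\le x^\beta$.

\begin{lemma}\label{cube}
Let $x^\beta\le Y\le2\sqrt x$ and $L\ge J$. For each pair $a,a'\sim Y$ choose any positive integers $r_1,\dots,r_s\le x$, and put $U_{a,a'}(l)=\rho(al)\overline{\rho(a'l)}$. Then
\[
\E_{a,a'\sim Y}\,\square(U_{a,a'})\ll(\log x)^C/z.
\]
The same bound holds for $\square(U_a)$, where $U_a(l)=\rho(al)$, for each individual $a\le x$.
\end{lemma}

\begin{proof}
The expression $\square(U_{a,a'})$ contains $v$ copies of $\rho$. Index them by $\iota=(\omega,1)$ and $\iota=(\omega,2)$, with arguments $n_{\omega,1}=ay_\omega$ and $n_{\omega,2}=a'y_\omega$, where $y_\omega=l+\sum j_i^{\omega_i}r_i$. Expanding gives a sum over at most $x^{\beta v}$ tuples $(D_\iota)$. Write $D_\iota=q_\iota d_\iota$ and $c_\iota=c_{D_\iota}$. Each term is periodic in every variable modulo $\mathfrak D=\operatorname{lcm}(D_\iota)\le x^{\beta v}$. Replacing all averages by complete ones therefore costs $O(x^{2\beta v}/J)=O(x^{-\eps/4})$ in total, which is acceptable.

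If the $d_\iota$ are coprime to each other and to $aa'$, then the complete average vanishes, by the Chinese remainder theorem in the variable $l$. In any other case there is a prime $p_0>z$ that divides two of the $d_\iota$, or divides $aa'$ and one of the $d_\iota$.

For such a tuple, multiply out the factors $1_{n_\iota\equiv c_\iota\bmod d_\iota}-1/d_\iota$. Each of the $2^v$ resulting terms is, up to sign, a product of local factors over the primes $p\mid\mathfrak D$. Every local factor is at most $1/p$, because the classes $c_\iota$ are reduced.

Suppose that $p_0\nmid aa'r_1\cdots r_s$. Then $y_\omega$ and $y_{\omega'}$ are independent modulo $p_0$ whenever $\omega\ne\omega'$. Hence the local factor at $p_0$ is at most $1/p_0^2$, unless for some $\omega$ we have
\begin{equation}\label{degenerate}
p_0\mid(d_{\omega,1},d_{\omega,2})\qquad\text{and}\qquad a'c_{\omega,1}\equiv ac_{\omega,2}\bmod p_0.
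\end{equation}
In all cases, then, the tuple contributes at most
\[
\frac{2^v}{\mathfrak D}\sum_{\substack{p_0\mid\mathfrak D\\ p_0>z}}\Big(\frac1{p_0}+1_{p_0\mid aa'r_1\cdots r_s}+\sum_\omega1_{\eqref{degenerate}}\Big).
\]
For a fixed tuple and a fixed $p_0\le x^\beta\le Y$, condition \eqref{degenerate} holds for a proportion $O(1/p_0)$ of the pairs $a,a'$. Also, the sum of $1/\mathfrak D$ over the tuples with $p_0\mid\mathfrak D$ is at most
\[
\frac{2^v}{p_0}\prod_{p\le x}\Big(1+\frac{2^v}p\Big)\ll\frac{(\log x)^{2^v}}{p_0}.
\]
Since $\sum_{p_0>z}p_0^{-2}\ll1/z$ and $aa'r_1\cdots r_s$ has $O(\log x)$ prime factors, the first assertion follows. For $U_a$ the argument is the same, and \eqref{degenerate} does not arise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BV}]
Replacing $\theta$ by $\Lambda$ costs $x^{1/2+\beta+o(1)}$. Apply Vaughan's identity \cite[Section 13.4]{IK} with both parameters equal to $x^{1/10}$. After dyadic decomposition and partial summation, and up to a factor $(\log x)^{O(1)}$, it remains to bound sums of the two forms
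\[
S_{\rm I}=\sum_{a\sim Y}\Big|\sum_{l\in I_a}(\Phi\rho)(al)\Big|,\qquad S_{\rm II}=\sum_{a\sim Y}\ \sum_{x<al\le2x}\xi_a\zeta_l(\Phi\rho)(al).
\]
In the first, $Y\le x^{1/5}$ and $I_a$ is a subinterval of $(x/a,2x/a]$. In the second, $|\xi_a|\le\tau(a)$ and $|\zeta_l|\le\tau(l)$. Taking $a$ to be the variable with the smaller dyadic range, we may assume that $x^{1/10}\ll Y\le\sqrt{2x}$. Put $L=\lceil2x/Y\rceil$.

By Cauchy--Schwarz in $l$,
\[
|S_{\rm II}|^2\ll L(\log x)^3\sum_{a,a'\sim Y}\tau(a)\tau(a')\Big|\sum_{l\in I}U_{a,a'}(l)\Phi(al)\overline{\Phi(a'l)}\Big|,
\]
where the interval $I$ is defined by $al,a'l\in(x,2x]$. Apply Lemma \ref{box} to the $2t$ functions $g_i(al)$ and $\overline{g_i(a'l)}$, with the almost periods given by the definition, and to the polynomial $\fg(al)-\fg(a'l)$. On $I^+$ we have $al,a'l\in(x,3x]$. So we may take $E$ to consist of those $l$ for which $al$ or $a'l$ lies in one of the $t$ exceptional sets.

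By the divisor bound, the error terms from the lemma contribute
\[
\ll x^{2\beta+o(1)}\big(Yx^{1-\eps}+Y^2x^{1/2-\eps/2}\big)\ll Y^2Lx^{-\eps/4}
\]
to the sum over $a,a'$. By H\"older's inequality and Lemma \ref{cube}, the main terms contribute $\ll Y^2L(\log x)^Cz^{-1/2^s}$. Thus $S_{\rm II}\ll x(\log x)^Cz^{-1/2^{s+1}}$.

For $S_{\rm I}$ apply Lemma \ref{box} directly to the inner sum, taking $v_i=1$ and $r_i=1$ for $i>t$. The second part of Lemma \ref{cube} gives $S_{\rm I}\ll x(\log x)^Cz^{-1/2^s}$.
\end{proof}

\section{Obtaining the asymptotics}

\subsection{The sieve weights}
Let $z\le R$. Let $F$ be a real smooth compactly supported function on $\R^k$ that vanishes at the points of $[0,\infty)^k$ with $\sum t_j\ge1$. Define
\[
\nu_F(n_1,\dots,n_k)=\Bigg(\sum_{\substack{d_j\mid n_j\\(d_j,\cP(z))=1}}\mu(d_1)\cdots\mu(d_k)F\Big(\frac{\log d_1}{\log R},\dots,\frac{\log d_k}{\log R}\Big)\Bigg)^2.
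\]
Fix once and for all such a function $\chi$ of one variable with $\chi(0)=1$. For $z\le y\le R$ define
\[
\Omega_{y,R}(n)=\Bigg(\sum_{d\mid(n,\cP(y)/\cP(z))}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\Bigg)^2.
\]
This is non-negative, and it equals $1$ when $n$ is $y$-rough.

The \emph{size} of $\nu_F$ is $(V\log R)^{-k}$, and the size of $\Omega_{y,R}$ is $(V\log y)^{-1}$. A bar over a sieve weight denotes its mean when its arguments are independent variables. We evaluate means by the Fourier method of \cite[Lemma 4.1]{Pol}. Part (iii) below is a version of a lemma of Pintz \cite{Pi}.

\begin{lemma}\label{indep}
Let $\mathcal W=\mathcal W_1\cdots\mathcal W_g$ be a product of such sieve weights, all with the same $z$. Let their arguments be affine-linear forms $L_1,\dots,L_v$ with integer coefficients, and let $\cN$ be the product of their sizes. Let $\Delta$ be a non-zero integer. Suppose that for every $p>z$ the event $p\mid L_j$ has density at most $1/p$. Suppose also that when $p\nmid\Delta$ its density is exactly $1/p$, and any two of these events have joint density at most $1/p^2$. Put
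\[
\varpi=\prod_{p\mid\Delta,\ p>z}(1+C/p)-1.
\]
If $C$ and $z$ are large in terms of $v$, then:
\begin{itemize}
\item[(i)] each $\overline{\mathcal W}_j$ is bounded by a constant times the size of $\mathcal W_j$;
\item[(ii)] $\E\mathcal W=\prod_j\overline{\mathcal W}_j+O(\cN(1/z+\varpi))$;
\item[(iii)] if $\mathcal W_1=\Omega_{y,R}(L_1)$ and $z<p\le y$, then $\E(1_{p\mid L_1}\mathcal W)\ll\cN(1+\varpi)p^{-1}(\log p/\log R)^2$.
\end{itemize}
The implied constants depend only on $v$ and the cutoff functions. Moreover, as $z\to\infty$ and $u=\log R/\log z\to\infty$,
\begin{equation}\label{mean}
\overline\nu_F=(V\log R)^{-k}\Big(\int_{[0,\infty)^k}(\partial_1\cdots\partial_kF)^2+o(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $F(t)=\int\widehat F(\xi)\exp(-\sum_j(1+i\xi_j)t_j)\,d\xi$ with $\widehat F$ rapidly decreasing, and do the same for $\chi$. Each form $L_j$ then carries two parameters $s=(1+i\xi)/\log R$ and $s'=(1+i\xi')/\log R$. The mean $\E\mathcal W$ becomes an integral of the absolutely convergent product
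\[
\prod_{p>z}\E\prod_{j\le v}\big(1+a_{j,p}1_{p\mid L_j}\big),\qquad a_{j,p}=(1-p^{-s})(1-p^{-s'})-1.
\]
For a weight $\Omega_{y,R}$ we set $a_{j,p}=0$ when $p>y$.

The factor at $p$ equals $\prod_j(1+a_{j,p}/p)$ multiplied by $1+O(p^{-2})$ if $p\nmid\Delta$, and by $1+O(p^{-1})$ otherwise. So the whole product is
\[
\big(1+O(1/z+\varpi)\big)\prod_jK_j,\qquad K_j=\prod_{p>z}(1+a_{j,p}/p).
\]
The integral of $\prod K_j$ is $\prod\overline{\mathcal W}_j$. To bound $K_j$, note that for $p\le R$ (or $p\le y$)
\[
1+\frac{a_{j,p}}p=\Big(1-\frac1p\Big)\Big(1+\frac{(1-p^{-s})(1-p^{-s'})}{p-1}\Big),\qquad|1-p^{-s}|\le\min(2,|s|\log p).
\]
For $p>R$ we have $|a_{j,p}|\le3p^{-1/\log R}$. Mertens' estimates now give
\[
K_j\ll(2+|\xi|)^C(V\log R)^{-1},
\]
with $y$ in place of $R$ for a weight $\Omega_{y,R}$. This proves (i) and (ii). In (iii) the factor at $p$ is replaced by $O(|ss'|(\log p)^2/p)$, and the other factors are bounded as before.

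For \eqref{mean}, rapid decay lets us assume that all $|\xi_j|,|\xi_j'|\le\sqrt u$. In this range
\[
Z(s):=\prod_{p>z}(1-p^{-1-s})=\zeta(1+s)^{-1}\prod_{p\le z}(1-p^{-1-s})^{-1}=(1+O(u^{-1/2}))\,s/V,
\]
and $K_j=(1+O(1/z))Z(s)Z(s')/Z(s+s')$. Finally,
\[
\iint\widehat F(\xi)\widehat F(\xi')\prod_j\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}\,d\xi\,d\xi'=\int_{[0,\infty)^k}(\partial_1\cdots\partial_kF)^2.\qedhere
\]
\end{proof}

We now choose $F$. Maynard \cite[Proposition 4.3]{May1} showed that for large $k$ the supremum of $\sum_iJ_i/\int G^2$ exceeds $\log k-2\log\log k-2$. Here $G$ runs over functions supported on the simplex $\{t_j\ge0,\ \sum t_j\le1\}$, and
\[
J_i=\int\Big(\int G\,dt_i\Big)^2\prod_{j\ne i}dt_j.
\]
By approximation in $L^2$, we may fix a smooth $G$, supported in the interior of the simplex, with
\begin{equation}\label{Mk}
\int G^2=1,\qquad\sum_{i=1}^kJ_i\ge\tfrac12\log k.
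\end{equation}
On $[0,\infty)^k$ let $F(t)$ be the integral of $G$ over $\prod_j[t_j,\infty)$, and extend $F$ smoothly with compact support. Let $F_i$ be its restriction to $t_i=0$.

For a tuple $\cH=(h_1,\dots,h_k)$ of distinct integers put
\[
\nu(n)=\nu_F(n+h_1,\dots,n+h_k),\qquad\nu_i(n)=\nu_{F_i}\big((n+h_j-h_i)_{j\ne i}\big),
\]
and write $\overline\nu=\overline\nu_F$ and $\overline\nu_i=\overline\nu_{F_i}$. Then $\nu(p-h_i)=\nu_i(p)$ for all primes $p>R$. In our applications no prime above $z$ divides a difference $h_i-h_j$. So Lemma \ref{indep} gives, as $z,u\to\infty$,
\begin{equation}\label{means}
\overline\nu,\ \E\nu=\frac{1+o(1)}{(V\log R)^k},\qquad\overline\nu_i,\ \E\nu_i=\frac{J_i+o(1)}{(V\log R)^{k-1}}.
\end{equation}

\subsection{Almost periodic weights}
Put $P_\cH(n)=\prod_j(n+h_j)$.

\begin{proposition}\label{prop2}
Let $f$ be a weight satisfying \eqref{decomp} with $M\ge\log x$, let $\beta$ be as in Theorem \ref{BV}, and let $R=x^{\beta/4}$. Suppose that $M^B\le z\le R$ and that all $h_j$ lie in $[1,\log x]$. Let $\sigma(n)=\sum_{q\mid P_\cH(n)}\lambda_q$, where $|\lambda_q|\le1$ and $\lambda$ is supported on the divisors $q\le x^{\beta/2}$ of $\cP(z)$. If $A$ and $B$ are large in terms of $\eps,t,k$, then
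\[
\sum_n\theta(n)f(n)\sigma(n-h_i)\big(\nu_i(n)-\E\nu_i\big)\ll x/(\log x)^k.
\]
\end{proposition}

\begin{proof}
Expanding $\sigma$ and $\nu_i$ gives sums $\psi_f(D,c)$ with $D=qd\le x^\beta$ squarefree. Each $D$ occurs $O(\tau_{3k}(D))$ times, with bounded coefficients. The class $c$ is reduced modulo $d$, since $z>\log x$, and the classes that are not reduced modulo $q$ contain no prime of $(x,2x]$. Replacing each $\psi_f(D,c)$ by $\psi_f(q,c)/d$ has the effect of replacing $\nu_i(n)$ by $\E\nu_i$. As $\Delta_f(D)\ll x(\log x)/D$, the sum in question is
\[
\ll\sum_{D\le x^\beta}^\flat\tau_{3k}(D)\Delta_f(D)\ll\Big(x(\log x)^{9k^2+1}\sum_{D\le x^\beta}^\flat\Delta_f(D)\Big)^{1/2}.
\]
By Theorem \ref{BV}, the atoms contribute $\ll xM^{1+C-B/2^{2t+1}}$ to the last sum.

The contribution of $f_0$ is at most $\sum_n\theta(n)|f_0(n)|\rho^*(n)$, where for suitable classes $c_D$
\[
\rho^*(n)=\sum_{D\le x^\beta}^\flat\big(1_{n\equiv c_D\bmod D}+d^{-1}1_{n\equiv c_D\bmod q}\big).
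\]
Expanding the square gives $\sum_{n\le2x}\rho^*(n)^2\ll x(\log x)^5$. So this contribution is $\ll x(\log x)^{(7-A)/2}$, and the proposition follows.
\end{proof}

\subsection{Split weights}
In this subsection $0<\eps<1/10$ and $k$ are fixed, and
\[
s=t+4,\qquad\beta=\eps/2^{s+7},\qquad R=x^\beta,\qquad W=\cP(z),\qquad h_j=jW,
\]
where $z\ge\max(k,b)$ does not depend on $x$. Put
\[
\cN=(V\log R)^{1-k},\qquad\cX=\frac{x\,\cN}{\varphi(W)\log x}.
\]
Here $o(1)$ denotes a quantity that tends to zero when first $x\to\infty$ and then $z\to\infty$.

\begin{proposition}\label{prop1}
There is an absolute constant $C_0$ such that, uniformly for $f$ as in Theorem \ref{main1} and $(c_0,W)=1$,
\[
\Big|\sum_{p\equiv c_0\bmod W}f(p)\big(\nu_i(p)-\overline\nu_i\big)\Big|\le(C_0\eps J_i+o(1))\,\cX.
\]
\end{proposition}

\begin{proof}
Write $\rho=\nu_i-\overline\nu_i$. Fix $0<\gamma<\beta$, and put $y=x^\gamma$ and $\Omega=\Omega_{y,R}$. Let $j(l)$ be the number of primes up to $x^{1/2-\eps}$ that divide $l$. Put $\zeta_l=1/(1+j(l))$ if $l$ is $y$-rough and $\zeta_l=0$ otherwise, so that $0\le\zeta_l\le\Omega(l)$. Let $\mathcal B$ be the set of products of two primes, both exceeding $x^{1/2-\eps}$.

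For $n\in(x,2x]$ not divisible by the square of a prime above $y$, we have the following variant of Ramar\'e's identity:
\[
1_{n\text{ prime}}=1_{n\ y\text{-rough}}-1_{\mathcal B}(n)-\sum_{\substack{al=n,\ a\text{ prime}\\ y<a\le x^{1/2-\eps}}}\zeta_l.
\]
The excluded $n$ number $O(x/y)$ and are negligible, as all our sieve weights are $x^{o(1)}$. We sum the three terms against $f(n)\rho(n)$ over $n\equiv c_0\bmod W$. Constants implied by $\ll$ may depend on $k,\eps,t,b$, but not on $z$.

\emph{The set $\mathcal B$.} Write $n=al$ with $x^{1/2-\eps}<a\le\sqrt{2x}$ prime. Bound $|f\rho|$ by $\nu_i+\overline\nu_i$, and bound the indicator function of the prime $l$ by $\Omega_{R_1,R_1}(l)$, where $R_1=x^{1/20}$. For each $a$, the variable $l$ runs through one class modulo $W$ in an interval of length $x/a\ge\sqrt{x/2}$. The moduli involved are at most $x^{1/5}$, so the sum over $l$ may be evaluated by its mean. Apply Lemma \ref{indep} with $\Delta=a$.

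The mean of $\Omega_{R_1,R_1}$ is at most an absolute constant times $(V\log x)^{-1}$, and $\sum1/a$ is at most an absolute constant times $\eps$. So the contribution of $\mathcal B$ is at most $(C_0\eps J_i+o(1))\cX$.

\emph{The rough numbers.} For $(n,W)=1$ we have
\[
0\le\Omega(n)-1_{n\ y\text{-rough}}\le\sum_{z<p\le y}1_{p\mid n}\Omega(n).
\]
By Lemma \ref{indep}(iii), replacing the indicator function by $\Omega$ costs
\[
\ll\frac xW\cdot\frac{\cN}{V\log y}\sum_{p\le y}\frac1p\Big(\frac{\log p}{\log R}\Big)^2\ll\gamma\cX,
\]
with a constant independent of $\gamma$. Since $\gamma$ is arbitrary, it now suffices to show that for fixed $\gamma$ the sum $\sum\Omega f\rho$ and the bilinear sum are $o(\cX)$. At the cost of a factor $M$, we may replace $f$ on $(x,2x]$ by a split atom $\Phi$.

\emph{The bilinear sum.} Restrict to $a\sim Y$ and to a reduced class $l\equiv c\bmod W$. This confines $a$ to one class modulo $W$. Call the resulting sum $S$, and put $L=2x/Y$ and $\Pi=Y/(\varphi(W)\log Y)$. There are $O(\Pi)$ values of $a$. By Cauchy--Schwarz with the weight $\Omega(l)$,
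\[
|S|^2\ll\frac L{\varphi(W)\log y}\sum_{a,a'}\Big|\sum_{\substack{l\equiv c\bmod W\\ x<al,\,a'l\le2x}}\Omega(l)\rho(al)\rho(a'l)\Phi(al)\overline{\Phi(a'l)}\Big|.
\]
The terms $a=a'$ save a power of $x$.

For $a\ne a'$ write $l=c+Wl'$ and apply Lemma \ref{box} in the variable $l'$, with $J=\lfloor x^{\eps/4}\rfloor$ and $U=\Omega(l)\rho(al)\rho(a'l)$. For the two factors involving $g_1$ take $r_i=Q$, which is an exact period. In all other directions take $r_i=1$. As $aWJ<x^{1/2-\eps/2}$, the factors involving $g_2$ are unchanged by the corresponding shifts, unless $al$ or $a'l$ is congruent modulo $Q$ to an integer in $[0,x^{1/2-\eps/2}]$. There are $O(x^{1-\eps/2})$ such integers up to $3x$. Also $JQ\ll Lx^{-\eps/2}$. Hence the error terms of Lemma \ref{box}, summed over $a,a'$, are $\ll Y^2Lx^{-\eps/2+o(1)}$.

On expanding $\square(U)$ we obtain at most $R^{6\cdot2^s}x^{o(1)}$ terms, each with period at most $R^{6\cdot2^s}$. So the average may be replaced by a complete one, with error $O(x^{-\eps/10})$. The linear forms that occur are
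\[
y_\omega,\qquad ay_\omega+h,\qquad a'y_\omega+h',\qquad\text{where }y_\omega=c+W\Big(l'+\sum_ij_i^{\omega_i}r_i\Big)
\]
and $h,h'$ run over the non-zero differences $h_j-h_i$. No prime above $z$ divides $WQ$ or any non-zero difference of two members of $\cH$. In particular the $y_\omega$ are pairwise independent modulo every such prime. So Lemma \ref{indep} applies with
\[
\Delta=aa'\prod_{h,h'}(a'h-ah').
\]
This is non-zero, because $a$ and $a'$ are distinct primes larger than $kW$. When we multiply out the factors $\rho=\nu_i-\overline\nu_i$, the main terms in Lemma \ref{indep}(ii) cancel. Therefore
\[
\square(U)^{1/2^s}\ll\frac{\cN^2}{V\log y}\Big(\frac1z+\varpi\Big)^{1/2^s}.
\]

Now $\varpi=\sum^\flat\tau_C(d)/d$, where $d>1$ runs over the $z$-rough divisors of $\Delta$ and we take $C$ to be an integer. The terms with $d>\sqrt Y$ total $x^{o(1)}Y^{-1/2}$. If $d\le\sqrt Y$ and $a'$ is given, then $d\mid\Delta$ confines $a$ to at most $\tau_{k^2}(d)$ classes modulo $d$. The Brun--Titchmarsh inequality gives
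\[
\sum_{a\ne a'}\varpi\ll\frac{\Pi^2}z+\Pi^2\sum_{\substack{d>1\\(d,W)=1}}^\flat\frac{\tau_{Ck^2}(d)}{d\varphi(d)}\ll\frac{\Pi^2}z.
\]
The variable $l'$ has range $O(L/W)$, and $WV=\varphi(W)$. So H\"older's inequality yields
\[
S\ll\frac{L\,\Pi\,\cN}{\varphi(W)\log y}\,z^{-1/2^{s+1}}\ll\frac{x\,\cN}{\varphi(W)^2(\log y)^2}\,z^{-1/2^{s+1}}.
\]
Summing over the $\varphi(W)$ classes $c$ and the $O(\log x)$ values of $Y$ gives $O(\gamma^{-2}z^{-1/2^{s+1}}\cX)$, which is $o(\cX)$.

\emph{The sum $\sum\Omega\Phi\rho$.} Write $n=c_0+Wl'$ and apply Lemma \ref{box} to $U=\Omega(n)\rho(n)$, with the same $J$ and the same directions. The forms are now $y_\omega$ and $y_\omega+h$, with $c_0$ in place of $c$, so we may take $\Delta=1$. The main terms cancel as before, and the sum is
\[
\ll\frac xW\cdot\frac{\cN}{V\log y}\,z^{-1/2^s}=\gamma^{-1}z^{-1/2^s}\cX=o(\cX).\qedhere
\]
\end{proof}

\section{Completing the proofs of the main theorems}

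\begin{proof}[Proof of Theorem \ref{main1}]
Choose $\eps<1/10$ with $C_0\eps\le\delta/2$. This determines $\beta$. Then choose $k$ large, with $\frac14\delta\beta\log k>m+1$. There is a reduced class $c_0\bmod W$ on which $\sum_pf(p)\ge\delta x/(\varphi(W)\log x)$. All $h_i$ are multiples of $W$. So by Proposition \ref{prop1}, \eqref{Mk} and \eqref{means},
\[
\sum_{\substack{x-kW<n\le2x\\ n\equiv c_0\bmod W}}\nu(n)\sum_{i=1}^k1_{n+h_i\text{ prime}}f(n+h_i)\ge\Big(\frac\delta2\sum_iJ_i-o(1)\Big)\cX\ge\Big(\frac{m+1}\beta-o(1)\Big)\cX.
\]
The sum of $\nu(n)$ over the same range is
\[
(1+o(1))\frac xW(V\log R)^{-k}=(1+o(1))\frac\cX\beta.
\]
Fix $z$ large and then take $x$ large. For some $n$ the inner sum above exceeds $m$, and so at least $m+1$ of the numbers $n+h_i$ are primes at which $f>0$. We may take $H=kW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $H$ is an integer. Let $\beta$ be as in Theorem \ref{BV} and let $R=x^{\beta/4}$. Choose $k$ large, with $\frac18\delta\beta\log k>m+1$, and let $A,B$ be as in Proposition \ref{prop2}.

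We use two further constants $\kappa$ and $K_1$, and we put $z=e^{H/K_1}$. In this proof $o(1)$ denotes a quantity that can be made as small as we please by taking $\kappa$ large, then $K_1$ large, and then $x$ large. If $K>K_1B$, then $z\ge M^B>H$. Moreover
\[
z^\kappa\le x^{\beta/2},\qquad u=\frac{\log R}{\log z}=\frac{\beta K_1\log x}{4H}\ge\frac{\beta K_1}4,\qquad HV\asymp K_1.
\]

For an ordered tuple $\cH$ of distinct integers in $[1,H]$, let $1_\cH(n)$ indicate that $P_\cH(n)$ is $z$-rough, and put $V(\cH)=\E1_\cH$. As $z>H$, a $j$-tuple has $V(\cH)=(1+O_j(1/z))\mathfrak S(\cH)V^j$, where $\mathfrak S$ is the singular series. Gallagher's estimate \cite{Ga} states that $\sum_{|\cH|=j}\mathfrak S(\cH)\sim H^j$ for fixed $j$. Hence
\begin{equation}\label{gall}
\sum_{|\cH|=j}V(\cH)=(1+o(1))(HV)^j.
\end{equation}
If $V(\cH)>0$, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} provides functions $\sigma^\pm$ of the form allowed in Proposition \ref{prop2}, of level $z^\kappa$, with
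\[
\sigma^-\le1_\cH\le\sigma^+,\qquad\E\sigma^\pm=(1+O_k(e^{-\kappa}))V(\cH).
\]

\emph{Most primes have the expected number of rough neighbours.} Choose $p\in(x,2x]$ with probability proportional to $\log p$, and choose $h\in[1,H]$ uniformly. Let $N(p,h)$ be the number of $h'\in[1,H]\setminus\{h\}$ for which $p+h'-h$ is $z$-rough. For tuples of length two or three, the classical Bombieri--Vinogradov theorem and the fundamental lemma give
\[
\sum_{x<p\le2x}\theta(p)1_\cH(p-h_1)=(1+o(1))\,xV(\cH)/V+O(x/(\log x)^5).
\]
By \eqref{gall}, the expectations of $N$ and $N(N-1)$ are $(1+o(1))HV$ and $(1+o(1))(HV)^2$. As $HV$ is large, Chebyshev's inequality shows that $N=(1+o(1))HV$ with probability $1-o(1)$. Since $f$ is $\delta$-dense and bounded by $1$, it follows that for each $i$
\begin{equation}\label{neighbours}
\begin{split}
\sum_{|\cH|=k}\sum_p\theta(p)f(p)1_\cH(p-h_i)&=\sum_{h\le H}\sum_p\theta(p)f(p)\,N(N-1)\cdots(N-k+2)\\
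&\ge(\delta-o(1))\,xH(HV)^{k-1}.
\end{split}
\end{equation}

\emph{The sieve.} From now on $n$ runs over $(x-H,2x]$, and $\cH$ runs over the $k$-tuples with $V(\cH)>0$. The weight $\nu$ depends on $\cH$. Put
\[
X(n)=\frac1{\log2x}\sum_{i=1}^k\theta(n+h_i)f(n+h_i).
\]
As $0\le X\le k$, we have
\[
1_\cH(X-m)\ge\sigma^+X-m\sigma^+-k(\sigma^+-\sigma^-).
\]
The functions $\sigma^\pm$ and $\nu$ involve disjoint sets of primes, so $\sum_n\sigma^\pm\nu=x\,\E\sigma^\pm\,\E\nu+O(x^{1/2})$. Proposition \ref{prop2} and the inequality $\sigma^+\ge1_\cH$ give
\[
\sum_n\sigma^+X\nu\ge\frac1{\log2x}\sum_{i=1}^k\E\nu_i\sum_p\theta(p)f(p)1_\cH(p-h_i)-O\Big(\frac x{(\log x)^{k+1}}\Big).
\]
Sum over $\cH$, and use \eqref{Mk}, \eqref{means}, \eqref{gall} and \eqref{neighbours}. We obtain
\begin{equation}\label{positive}
\sum_\cH\sum_n1_\cH(X-m)\nu\ge\Big(\frac{\delta\beta}4\sum_iJ_i-m-o(1)\Big)\frac{xH^k}{(\log R)^k}\ge\frac{xH^k}{2(\log R)^k}.
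\end{equation}
We now fix $\kappa$ and $K_1$ so that this holds, and we allow implied constants to depend on them.

\emph{Counting the clusters.} Let $\mathcal G$ be the set of $n$ for which $[n+1,n+H]$ contains at least $m+1$ primes with $f>0$. Outside $\mathcal G$ we have $X\le m$. So \eqref{positive} gives
\[
\sum_\cH\sum_{n\in\mathcal G}1_\cH\nu\gg xu^{-k}.
\]
Expanding $\nu^2$ and taking absolute values, we find that $\E\nu^2\ll\prod_{z<p\le R}(1+15k/p)\ll u^{15k}$. Hence
\[
\sum_\cH\sum_n1_\cH\nu^2\le\sum_\cH\sum_n\sigma^+\nu^2\ll xu^{15k}.
\]
Let $N_0(n)$ be the number of $z$-rough integers in $[n+1,n+H]$. Then $\sum_\cH1_\cH(n)\le N_0(n)^k$. An upper bound sieve and \eqref{gall} give $\sum_nN_0(n)^{2k}\ll x$. By two applications of Cauchy--Schwarz,
\[
(xu^{-k})^2\ll xu^{15k}(|\mathcal G|x)^{1/2},\qquad\text{so that}\qquad|\mathcal G|\gg xu^{-34k}.
\]
Associate to $n\in\mathcal G$ the first prime after $n$ at which $f>0$. Each prime arises at most $H\le\log x$ times, and $u\asymp(\log x)/H$. The theorem follows on taking $K$ large.
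\end{proof}

\section{Some examples}

\subsection{Residue classes and blocks of digits}
A function bounded by $1$ with period $q\le x^{1/2-\eps}$ is $\eps$-almost periodic: take $r=q$ and $\mathcal E=\emptyset$. For digits we have the following lemma, in which negative integers are given their $b$-adic expansions.

\begin{lemma}\label{digits}
Fix $b,v$ and $\eps_0>0$. Let $g$ be bounded by $1$ and depend only on the base-$b$ digits in $v$ blocks of consecutive positions. Suppose that these lie below position $\log_b(2x)+1$ and have total length at most $(1/2-\eps_0)\log_bx$. Then for large $x$ the function $g$ is $\eps$-almost periodic, with $\eps=\eps_0/(3v+2)$.
\end{lemma}

\begin{proof}
Let the blocks be $[u_i,w_i)$ and let $a$ be given. By Dirichlet's box principle there is a positive integer
\[
r\le\prod_i\lceil b^{w_i-u_i}x^{3\eps}\rceil\le2^vx^{1/2-2\eps}\le x^{1/2-\eps}
\]
such that, for each $i$, the number $ar$ is congruent modulo $b^{w_i}$ to an integer of absolute value at most $b^{u_i}x^{-3\eps}$.

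Let $j\le x^\eps$. Subtracting $jar$ from $n$ leaves the $i$-th block unchanged, unless $b^{u_i}x^{-2\eps}\ge1$ and $n$ lies within $b^{u_i}x^{-2\eps}$ of a multiple of $b^{u_i}$. This excludes $O(x^{1-2\eps})$ integers $n\le3x$, and the excluded set does not depend on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If there are $t$ conditions, then on $(x,2x]$ the function $1_\cC$ is a sum of at most $2^t$ atoms. Apply Theorem \ref{main2} with $M=\log x$, once with $H=\min(\eta,1)\log x$ and once with $H=K\log\log x$.
\end{proof}

In the same way we can treat a congruence $P(n_0,n_1,\dots)\equiv0\bmod q$, where $P$ is an integer polynomial of fixed degree $D$ in the digits $n_i$ of $n$. Divide the positions into $3D$ blocks of nearly equal length. Each monomial involves at most $D$ blocks. So $e(jP/q)$ is a product of $\binom{3D}D$ functions covered by Lemma \ref{digits}, and the indicator function of the congruence is an average of atoms. Whenever such a set is $\delta$-dense at all large scales, the conclusions of Theorem \ref{thmB} hold for it.

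\subsection{Algorithms and circuits}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose there are $S$ states. Split according to the state of the algorithm as it passes between the digits of $n\bmod Q$ and those of $\lfloor n/Q\rfloor$. This writes $1_\cC$ on $(x,2x]$ as a sum of $S$ split atoms. Now apply Theorem \ref{main1}.
\end{proof}

If $S=S(x)$ is unbounded, cut the digits into three blocks of nearly equal length instead. Then $1_\cC$ is a sum of $S^2$ atoms, by Lemma \ref{digits}. When $S=x^{o(1)}$ and $\cC$ is $\delta$-dense at all large scales, Theorem \ref{main2} shows that $\cC$ frequently contains $\eta$-small prime gaps. It also gives $m+1$ primes of $\cC$ in an interval of length $O(\log S+\log\log x)$.

Next let $\cC$ be decided, from the binary digits, by a circuit of fixed depth $D$ and size $S=(\log x)^{O(1)}$. Linial, Mansour and Nisan \cite{LMN} proved that the squares of the Fourier--Walsh coefficients of degree above $j$ sum to $O(S\,2^{-j^{1/D}/20})$. Truncate the expansion at $j=O_A((\log\log x)^D)$. Every Walsh character is a product of three block functions, so \eqref{decomp} holds with $\log M\ll(\log\log x)^{D+1}$. Thus, if $\cC$ is $\delta$-dense at all large scales, it frequently contains $\eta$-small prime gaps, and it contains $m+1$ primes in an interval of length $O((\log\log x)^{D+1})$.

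\subsection{Bohr sets and shifted squarefree numbers}
Let $\fg$ be a real polynomial with an irrational coefficient other than the constant term, and let $\mathcal A=\{n:\{\fg(n)\}\in[0,d]\}$, where $0<d<1$. Take a smooth non-zero function $\psi:\R/\Z\to[0,1]$ supported in $[0,d]$, and put $f(n)=\psi(\fg(n))$ on $(x,2x]$. The Fourier series of $\psi$ is an expansion of $f$ in atoms of either kind, with $\sum|c_j|=O(1)$. The sequence $\fg(p)$ is equidistributed modulo one \cite{Rh}, so $f$ is $\delta$-dense for some $\delta>0$ and all large $x$.

Hence $\mathcal A$ frequently contains $\eta$-small prime gaps and $H_{\mathcal A}(m)<\infty$, with no Diophantine condition on $\fg$.

For the set on which $n+a$ is squarefree, write
\[
\mu^2(n+a)=\sum_{d\le Y}\mu(d)1_{d^2\mid n+a}+f_0(n).
\]
Then $\sum_{x<n\le2x}|f_0(n)|^2\ll x\sum_{d>Y}\tau(d)^2/d^2\ll xY^{-1/2}$. So \eqref{decomp} holds with $M=Y=(\log x)^{2A+1}$. We may multiply this expansion, or that of $\psi(\fg(n))$, by the indicator function of any set in Theorem \ref{thmB}. Theorem \ref{main2} then applies to the product whenever it is $\delta$-dense.

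\subsection{Sharpness}

\begin{proposition}\label{sharp}
For each $\gamma>0$ there is $c>0$ with the following property. If $x$ is large and $2\le w\le\frac13\log x$, then there is a set $\cC_w$, periodic modulo $\cP(w)$, that contains a proportion at least $1-\gamma$ of the primes in $(x,2x]$ and has no two elements within $c\log w$ of each other.
\end{proposition}

\begin{proof}
Let $\cC_w$ consist of the $w$-rough integers $n$ such that $n+h$ is not $w$-rough for any $0<|h|\le c\log w$. By an upper bound sieve, the number of primes in $(x,2x]$ outside $\cC_w$ is
\[
\ll\sum_{0<|h|\le c\log w}\frac{|h|}{\varphi(|h|)}\cdot\frac x{\log x\,\log w}\ll\frac{cx}{\log x}.\qedhere
\]
\end{proof}

With $w=\frac13\log x$ the period is at most $x^{2/5}$. So the length $\log\log x$ in Theorem \ref{thmB} is of the correct order, even for a single congruence condition. The set $\cC_w$ is also decided by a one-pass algorithm with $\cP(w)$ states. Letting $w$ tend to infinity slowly shows that the boundedness of the memory in Theorem \ref{thmA} cannot be relaxed.

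\begin{thebibliography}{99}
\bibitem{BZ} R. C. Baker and L. Zhao, \emph{Gaps between primes in Beatty sequences}, Acta Arith. 172 (2016).
\bibitem{Ben} J. Benatar, \emph{The existence of small prime gaps in subsets of the integers}, arXiv:1305.0348.
\bibitem{CPS} L. Chua, S. Park and G. D. Smith, \emph{Bounded gaps between primes in special sequences}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{Ga} P. X. Gallagher, \emph{On the distribution of primes in short intervals}, Mathematika 23 (1976).
\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in tuples IV: Density of small gaps between consecutive primes}, Acta Arith. 160 (2013).
\bibitem{Gr} B. Green, \emph{On (not) computing the M\"obius function using bounded depth circuits}, Combin. Probab. Comput. 21 (2012).
\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).
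\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{LMN} N. Linial, Y. Mansour and N. Nisan, \emph{Constant depth circuits, Fourier transform, and learnability}, J. ACM 40 (1993).
\bibitem{MR} C. Mauduit and J. Rivat, \emph{Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers}, Ann. of Math. 171 (2010).
\bibitem{May1} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015).
\bibitem{May2} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. 152 (2016).
\bibitem{Mu} C. M\"ullner, \emph{Automatic sequences fulfill the Sarnak conjecture}, Duke Math. J. 166 (2017).
\bibitem{Pi} J. Pintz, \emph{Polignac numbers, conjectures of Erd\H{o}s on gaps between primes, arithmetic progressions in primes, and the bounded gap conjecture}, arXiv:1305.6289.
\bibitem{Pol} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014).
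\bibitem{Bases} \emph{Prime numbers in several bases}, preprint, arXiv:2612.37592.
\bibitem{Rh} G. Rhin, \emph{Sur la r\'epartition modulo $1$ des suites $f(p)$}, Acta Arith. 23 (1973).
\bibitem{ST} X. Shao and J. Ter\"av\"ainen, \emph{The Bombieri--Vinogradov theorem for nilsequences}, Discrete Anal. 2021:21.
\bibitem{Sp} L. Spiegelhofer, \emph{The level of distribution of the Thue--Morse sequence}, Compos. Math. 156 (2020).
\bibitem{Th} J. Thorner, \emph{Bounded gaps between primes in Chebotarev sets}, Res. Math. Sci. 1 (2014).
\bibitem{Zh} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. 179 (2014).
\end{thebibliography}

\end{document}
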